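\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{A length--area argument for 2D free boundary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of De Silva's a priori Lipschitz bound for planar one-phase free boundary graphs governed by a fully nonlinear uniformly elliptic equation. The proof rests on Green's formula, applied with two test functions, and it yields an explicit constant.
\end{abstract}
\maketitle

\section{Introduction}

The one-phase problem in a domain $\Omega\subset\R^n$ asks for a continuous function $u\ge0$ with
\begin{equation}\label{fbintro}
\begin{cases}
\Delta u=0 & \text{in } \Omega^+(u):=\{x\in\Omega: u(x)>0\},\\
|\nabla u|=1 & \text{on } F(u):=\partial\Omega^+(u)\cap\Omega .
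\end{cases}
\end{equation}
The interior of the zero set of $u$ is written $\Omega^-(u)$. The variational theory of \eqref{fbintro} goes back to \cite{AC}. Lipschitz free boundaries are smooth by \cite{C,KN}, so it is important to control the slope of a free boundary that is a graph. This is the counterpart of the gradient estimate for minimal graphs \cite{BDM}.

De Silva \cite{D} proved such a bound in the plane, allowing fully nonlinear operators. Her proof first bounds $|\nabla u|$ from above and $u$ from below, using two barriers, the Krylov--Safonov Harnack inequality and interior estimates. It then differentiates the equation and applies Bernstein's method. For the Laplacian, De Silva and Jerison \cite{DJ} treated all dimensions by the boundary Harnack principle, when the positive phase is nontangentially accessible. Avelin \cite{A} extended their result to linear equations in nondivergence form. Again for the Laplacian, Kamburov and Wang \cite{KW} obtained curvature bounds for stable planar solutions by a blow-up argument.

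The purpose of this note is to derive the main theorem of \cite{D} from calculus alone. No barrier, elliptic estimate, or preliminary bound on $u$ or $\nabla u$ is needed, and the equation is never differentiated.

The setting is that of \cite{D}. Let $C_M=(-1,1)\times[-M,M]$, and let $\|\cdot\|$ be the operator norm. Let $\mathcal F$ be uniformly elliptic with $\mathcal F(0)=0$, so that for some $0<\lambda\le\Lambda$,
\begin{equation}\label{ell}
\lambda\|N\|\le \mathcal F(A+N)-\mathcal F(A)\le\Lambda\|N\|
\quad\text{for symmetric $A,N$ with $N\ge0$.}
\end{equation}
We take a continuous $u\ge0$ such that $u\in C^2(\overline{C_M^+(u)})$, the set $F(u)$ is a $C^2$ curve, and
\begin{equation}\label{fb}
\begin{cases}
\mathcal F(D^2u)=0 & \text{in } C_M^+(u),\\
|\nabla u|=1 & \text{on } F(u),\\
u_2>0 & \text{on } \overline{C_M^+(u)}.
\end{cases}
\end{equation}
We also require, for some $0<\alpha<1/2$,
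\begin{equation}\label{balls}
0\in F(u),\qquad B_{2\alpha}(0,M/2)\Subset C_M^+(u),\qquad B_{2\alpha}(0,-M/2)\Subset C_M^-(u).
\end{equation}
Write $Lip(s)$ for the Lipschitz constant of the graph $F(u)$ over $(-s,s)$.

\begin{thm}\label{main}
If $u$ satisfies \eqref{fb} and \eqref{balls}, then
\[
\frac{|u_1|}{u_2}\le C:=\frac M\alpha\exp\Big(\frac{24\Lambda M}{\lambda\alpha}\Big)
\quad\text{on } B_\alpha(0)\cap\overline{C_M^+(u)},
\]
and $Lip(\alpha)\le C$.
\end{thm}

This is \cite[Theorem 1.1]{D}, with explicit constants. The proof uses the Jacobian of the pair $(\log|\nabla u|,\,u_1/u_2)$. The equation makes this Jacobian coercive. The first entry vanishes on $F(u)$, so integrating by parts produces no term there.

The ingredients are classical. The quasiconformality of the gradient in two variables, \eqref{qc} below, is the basis of the theory of Morrey and Nirenberg (see \cite[Chapter 12]{GT}). Finn \cite{F} and Simon \cite{S} used quasiconformality to bound gradients for equations of minimal surface type. The variable $\log|\nabla u|$ is standard in free streamline theory. Testing with $u_1/u_2$ times a squared cutoff comes from the Liouville argument of \cite{BCN}, which was applied to semilinear overdetermined problems in \cite{FV} and \cite[Proposition 4.1]{RRS}. Combining an energy bound with a maximum principle to control oscillation is Lebesgue's length--area argument, familiar from proofs of the planar Harnack inequality. Our contribution is to combine these ideas into a local estimate up to the free boundary.

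Section 2 contains the one lemma we need, and Theorem \ref{main} is deduced from it in Section 3. Section 4 treats $p$-harmonic functions and ends with a remark on the dimension.

\section{A preliminary Lemma.}

Set $K=\Lambda/\lambda$. The equation will be used only through the inequality
\begin{equation}\label{qc}
\|D^2u\|^2\le -K\det D^2u .
\end{equation}
To see it, split $D^2u=A^+-A^-$ into its positive and negative parts. Since $\mathcal F(0)=\mathcal F(D^2u)=0$, condition \eqref{ell} gives $\lambda\|A^\pm\|\le\mathcal F(A^+)\le\Lambda\|A^\pm\|$ for both signs. Thus either $D^2u=0$, or its two eigenvalues have opposite signs and their moduli have ratio at most $K$. This is \eqref{qc}.

Next we fix the domains. For $|x_1|\le2\alpha$, monotonicity and \eqref{balls} show that $u(x_1,\cdot)$ is positive exactly on an interval $(\gamma(x_1),M]$, where $|\gamma|<M/2$. The curve $F(u)$ has normal $\nabla u$ with $u_2>0$, so it is locally a $C^2$ graph with the positive phase above it. Hence over $[-2\alpha,2\alpha]$ it is the graph of $\gamma$, the function $\gamma$ is $C^2$, and $\gamma'=-u_1/u_2$. Also $4\alpha\le M$, by \eqref{balls}. For $0\le t\le\alpha$ put
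\[
R_t=\{|x_1|<2\alpha-t,\ \ \gamma(x_1)<x_2<M-t\}.
\]
The bottom of $R_t$ lies on $F(u)$. Its other three sides form a connected polygonal arc
\[
\Gamma_t=\overline{R_0}\cap\{\eta=t\},\qquad\text{where}\quad \eta(x)=\min\{2\alpha-|x_1|,\ M-x_2\}.
\]
Note that $|\nabla\eta|=1$ a.e.\ and $|R_0|\le6\alpha M$. Finally, on $\overline{R_0}$ define
\[
w=\frac{u_1}{u_2},\qquad W=\sqrt{1+w^2}=\frac{|\nabla u|}{u_2},\qquad q=\frac{\|D^2u\|}{u_2}.
\]

\begin{lem}\label{lemma}
Under the hypotheses of Theorem \ref{main},
\begin{enumerate}
\item $w(\overline{R_t})=w(\Gamma_t)$ for every $0\le t\le\alpha$;
\item $\int_{R_0}\eta q\,dx\le 2K|R_0|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho=\log|\nabla u|$. Both $\rho$ and $w$ belong to $C^1(\overline{R_0})$, and
\[
\nabla\rho=\frac{D^2u}{|\nabla u|^2}\begin{pmatrix}u_1\\u_2\end{pmatrix},\qquad
\nabla w=\frac{D^2u}{u_2^2}\begin{pmatrix}u_2\\-u_1\end{pmatrix}.
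\]
These formulas and \eqref{qc} give
\begin{equation}\label{point}
|\nabla\rho|\le \frac qW,\qquad |\nabla w|\le qW,\qquad
\det(\nabla\rho,\nabla w)=-\frac{\det D^2u}{u_2^2}\ge\frac{q^2}K .
\end{equation}
If $\varphi$ is Lipschitz on $\overline{R_t}$ and vanishes on $\Gamma_t$, then
\begin{equation}\label{green}
\int_{R_t}\det(\nabla\rho,\nabla\varphi)\,dx=-\oint_{\partial R_t}\varphi\,d\rho=0 .
\end{equation}
The first equality is Green's formula, which passes from smooth $\rho$ to $\rho\in C^1(\overline{R_t})$ by approximation in $C^1$. The second holds because $\varphi=0$ on $\Gamma_t$ and $\rho\equiv0$ along $F(u)$.

\smallskip
(1) The set $w(\Gamma_t)$ is an interval $[a,b]$. Use \eqref{green} with
\[
\varphi=(w-b)^+-(a-w)^+ .
\]
We have $\nabla\varphi=\chi_E\nabla w$ a.e., where $E=R_t\cap\{w\notin[a,b]\}$. By \eqref{point} we get $\int_Eq^2\,dx\le0$, and so $\nabla w=0$ on $E$. Hence $\varphi$ is constant on $\overline{R_t}$. It vanishes on $\Gamma_t$, so $a\le w\le b$ on $\overline{R_t}$.

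\smallskip
(2) Use \eqref{green} with $t=0$ and $\varphi=\eta^2w$. Since $|w|\,|\nabla\rho|\le q$,
\[
\frac1K\int_{R_0}\eta^2q^2\le\int_{R_0}\eta^2\det(\nabla\rho,\nabla w)
=-2\int_{R_0}\eta w\det(\nabla\rho,\nabla\eta)\le2\int_{R_0}\eta q .
\]
The claim now follows from the Cauchy--Schwarz inequality:
\[
\Big(\int_{R_0}\eta q\Big)^2\le|R_0|\int_{R_0}\eta^2q^2\le2K|R_0|\int_{R_0}\eta q. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}.}

Let $\omega$ be the oscillation of $\log W$ on $\overline{R_\alpha}$. By \eqref{point},
\[
|\nabla\log W|=\frac{|w|\,|\nabla w|}{W^2}\le q .
\]
For $0\le t\le\alpha$ we have $R_\alpha\subset R_t$, and $W$ is a function of $w$. So part (1) of Lemma \ref{lemma} gives
\[
\omega\le\osc_{\Gamma_t}\log W\le\int_{\Gamma_t}q\,ds .
\]
Multiply by $t$, which is the value of $\eta$ on $\Gamma_t$, and integrate over $0<t<\alpha$. By Fubini's theorem and part (2),
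\[
\frac{\alpha^2}2\,\omega\le\int_{R_0}\eta q\,dx\le12K\alpha M,
\qquad\text{so}\qquad \omega\le\frac{24KM}\alpha .
\]

It remains to bound $W$ at one point. Since $\gamma(0)=0$ and $|\gamma(\alpha)|<M/2$, the mean value theorem gives a point of $F(u)\cap\overline{R_\alpha}$ at which $|w|=|\gamma'|\le M/(2\alpha)$. There $W\le1+M/(2\alpha)\le M/\alpha$. Consequently
\[
\frac{|u_1|}{u_2}\le W\le\frac M\alpha\,e^{\omega}\le\frac M\alpha\,e^{24KM/\alpha}\quad\text{on }\overline{R_\alpha}.
\]
The set $\overline{R_\alpha}$ contains both $B_\alpha(0)\cap\overline{C_M^+(u)}$ and the graph of $\gamma$ over $[-\alpha,\alpha]$. This proves the theorem. \qed

\section{The $p$-Laplace operator.}

The same proof also gives \cite[Theorem 5.2]{D}.

\begin{thm}\label{mainp}
Let $1<p<\infty$. Theorem \ref{main} remains true when the equation in \eqref{fb} is replaced by $\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0$, and $\Lambda/\lambda$ by $K=\max\{p-1,\,1/(p-1)\}$.
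\end{thm}

\begin{proof}
As $\nabla u\ne0$, the equation reads $\operatorname{tr}(B\,D^2u)=0$, where
\[
B=I+(p-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}
\]
has eigenvalues $1$ and $p-1$. The eigenvalues $\mu_1,\mu_2$ of $D^2u$ therefore satisfy $b_1\mu_1+b_2\mu_2=0$ for some $b_1,b_2$ between $1$ and $p-1$. This gives \eqref{qc}, and the rest of Sections 2 and 3 applies unchanged.
\end{proof}

\noindent\textbf{Remark.} Both \eqref{qc} and the length--area step are specific to the plane. The supplementary result of \cite[Section 6]{D}, on harmonic functions in three dimensions, is not covered by this method.

\end{document}
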